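\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of the formula for the symmetrizer of the BMW algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dipper, Hu and Stoll found the coefficients of the symmetrizer and the
  antisymmetrizer of the generic Birman-Murakami-Wenzl algebra in its
  graphical basis. We prove their formula, Theorem~\ref{thm:main} below,
  by two short inductions. Both rest on a Leibniz rule for moving a
  horizontal edge past the sum $1+qT_1+q^2T_1T_2+\cdots$. Neither the
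  existence of the symmetrizer nor its general shape is assumed.
\end{abstract}

\begin{keyword}
  BMW algebra \sep symmetrizer \sep antisymmetrizer \sep tangle
  \MSC 17B37 \sep 20C08
\end{keyword}

\end{frontmatter}

\section{Introduction}

In the group algebra of the symmetric group $\Sym_n$, the trivial and the
sign character are afforded by the plain and the alternating sum of all
permutations. These two elements cut the symmetric and the exterior power
out of tensor space. To obtain their analogues in the Hecke algebra, one
only has to weight each permutation according to its length.

For orthogonal and symplectic groups the role of $\Sym_n$ passes to the
Brauer algebra \cite{brauer}, and for their quantum groups to the
Birman-Murakami-Wenzl (BMW) algebra $B_n$ \cite{birmanwenzl,murakami}.
The symmetrizer must now also annihilate contractions, so the sum over
permutations acquires correction terms. For the Brauer algebra these are
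given in \cite[Section 3.1]{molev}.

By a theorem of Morton and Wassermann \cite{mortonwassermann}, $B_n$ has a
basis of tangles indexed by Brauer diagrams. Hu and Xiao \cite{huxiao}
showed that, apart from an explicit power of $q$, the coefficient of such
a tangle in the symmetrizer depends only on the number $2f$ of its
horizontal edges. The remaining scalars $c_f$ were found by Dipper, Hu and
Stoll \cite[Theorem 20]{dhs}. Their proof, the only one we know, splits a
set of coset representatives into five parts and multiplies each part by a
generator $E_1$. To evaluate the products they need a chain of
factorization lemmas, an induction over permutations of the horizontal
edges, and the expansion of a non-reduced product of sums of braids
\cite[Lemmas 11--16 and 18, Proposition 17]{dhs}.

In this paper we prove the same result, Theorem~\ref{thm:main}, without
these computations. We build the relevant sums one vertex at a time
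(Lemma~\ref{lem:recursion}). A contraction applied to such a sum gives the
same answer in every position, so we are free to put it in the second
position. There it passes through the recursion by a one-line Leibniz rule
(Lemma~\ref{lem:leibniz}), and induction does the rest. The only results
we quote are the tangle description of $B_n$ and its basis.

From \cite{dhs} we keep the plan of deriving a two-term relation for the
$c_f$, the three-strand identity behind Lemma~\ref{lem:position}, and the
passage from $xE_i=0$ to $xT_i=qx$. Our Propositions~\ref{prop:top}
and~\ref{prop:bottom} are variants of Propositions~17 and~19 there; what
is new is how they are proved. Inductive identities for symmetrizers with
horizontal edges attached were used in the Brauer category by Lehrer and
Zhang \cite{lehrerzhang}. We were also guided by harmonic polynomials:
Proposition~\ref{prop:bottom} imitates the formula for the Laplacian of
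$|\xi|^{2f}p(\xi)$, and a $q$-version of that calculus is developed in
\cite{iorgovklimyk}. Recursive and product formulas for the symmetrizer,
which do not display its coefficients in the graphical basis, can be found
in \cite{heckenbergerschueler,isaevogievetsky,xyz}.

\section{Preliminaries}

We work over $K=\mathbb{Q}(r,q)$ and abbreviate
\[
  z=q-q^{-1},\qquad \delta=1+\frac{r-r^{-1}}{z},\qquad \mu=1+qr^{-1},
\]
as well as $[m]=1+q^2+\cdots+q^{2m-2}$ and $[m]!=[1][2]\cdots[m]$.

\begin{defn}[\cite{birmanwenzl,murakami}]
  The $K$-algebra $B_n$ has generators $T_i^{\pm1}$ and $E_i$, where
  $1\leq i<n$. The $T_i$ satisfy the braid relations, and for $|i-j|=1$
  \begin{gather*}
    T_i-T_i^{-1}=z(1-E_i),\qquad E_i^2=\delta E_i,\qquad
    E_iT_i=T_iE_i=r^{-1}E_i,\\
    E_iE_jE_i=E_i,\qquad T_iT_jE_i=E_jE_i,\qquad E_iT_jE_i=rE_i.
  \end{gather*}
\end{defn}

We shall use tangles whose two rows may have different sizes. The product
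$vw$ is formed by placing $v$ above $w$. Let $T_i$ be the crossing of the
strands $i$ and $i+1$. The \emph{cup} $\cu_i$ is the crossingless tangle
whose only horizontal edge joins the top vertices $i$ and $i+1$. The
\emph{cap} $\ca_i$ joins the bottom vertices $i$ and $i+1$ instead. The
number of strands will be clear from the context.

\begin{defn}[\cite{kauffman}]
  Let $\TT(a,b)$ be the $K$-span of the unoriented tangles with $a$ top
  and $b$ bottom vertices, modulo regular isotopy and the following local
  relations. Crossings satisfy $T_i-T_i^{-1}=z(1-\cu_i\ca_i)$. A free loop
  may be replaced by $\delta$, and a curl by $r^{\pm1}$, with the sign
  fixed by $T_i\cu_i=r^{-1}\cu_i$.
\end{defn}

\begin{thm}[\cite{mortonwassermann}]
  There is an algebra isomorphism $B_n\to\TT(n,n)$ with $T_i\mapsto T_i$
  and $E_i\mapsto\cu_i\ca_i$.
\end{thm}

We treat this isomorphism as an equality. Let $v^+$ be $v$ with a vertical
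strand added on the left. Thus $(vw)^+=v^+w^+$, and ${}^+$ raises the index
of $T_i$, $\cu_i$ and $\ca_i$ by one. Let $v^*$ be $v$ turned over in space
about the horizontal axis. Thus $(vw)^*=w^*v^*$, $T_i^*=T_i$ and
$\cu_i^*=\ca_i$, and ${}^*$ commutes with ${}^+$. For $|i-j|=1$ and every
tangle $v$, the definition of $\TT(a,b)$ gives
\begin{gather}
  \ca_i\cu_i=\delta,\qquad \ca_i\cu_j=1,\qquad
  T_i\cu_i=r^{-1}\cu_i,\qquad T_iT_j\cu_i=\cu_j,\label{eq:local}\\
  v\,\ca_1=\ca_1v^{++},\qquad \cu_1v=v^{++}\cu_1.\label{eq:slide}
\end{gather}
Put $\widehat{E_f}=E_1E_3\cdots E_{2f-1}$. By \eqref{eq:slide} this equals
$\cu_1^f\ca_1^f$, where the exponents denote $f$-fold products.

Permutations act on the right, and $s_i=(i,i+1)$. If
$w=s_{i_1}\cdots s_{i_l}$ is reduced, we write $\ell(w)=l$ and
$T_w=T_{i_1}\cdots T_{i_l}$. For $2f\leq n$, let $\HH_f(n)$ consist of those
$d\in\Sym_n$ which are increasing on each of the sets
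\[
  \{1,2\},\ \{3,4\},\ \ldots,\ \{2f-1,2f\},\quad
  \{1,3,\ldots,2f-1\},\quad \{2f+1,\ldots,n\}.
\]
The graphical basis is the following.

\begin{lemma}[\cite{mortonwassermann,huxiao}]\label{lem:basis}
  The elements $T_uT_\sigma\widehat{E_f}T_d$ with $0\leq 2f\leq n$,
  $u^{-1},d\in\HH_f(n)$ and $\sigma\in\Sym_{\{2f+1,\ldots,n\}}$ form a
  $K$-basis of $B_n$.
\end{lemma}

\section{Symmetrizers and antisymmetrizers}

Let $\rho\colon B_n\to K$ be the character with $\rho(T_i)=q$ and
$\rho(E_i)=0$. A \emph{symmetrizer} is a non-zero $x\in B_n$ such that
$xT_i=qx$ and $xE_i=0$ for all $i$. An \emph{antisymmetrizer} is defined
in the same way, with $-q^{-1}$ in place of $q$. We shall express the
symmetrizer through the elements
\[
  x_f=\sum_{u,\sigma,d}q^{\ell(u)+\ell(\sigma)+\ell(d)}\,
  T_uT_\sigma\widehat{E_f}T_d,
\]
where $u,\sigma,d$ run as in Lemma~\ref{lem:basis}.

For a set $X$ of permutations let $\widehat X=\sum_{w\in X}q^{\ell(w)}T_w$.
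Put
\[
  S_m=\widehat{\Sym_m},\qquad
  D_m=\sum_{j=0}^{m-1}q^jT_1T_2\cdots T_j,\qquad
  C_m=\ca_1D_{m-1}^+ .
\]
Decomposing $\Sym_m$ into cosets shows that $\widehat{Y}$ is a right factor
of $S_m$ for every standard Young subgroup $Y$. It also shows, since
$S_m^*=S_m$, that
\begin{equation}\label{eq:S}
  S_m=S_{m-1}^+D_m=D_m^*S_{m-1}^+\qquad(m\geq1).
\end{equation}
For $n=2f+k$ we define two elements of $\TT(k,n)$,
\[
  P_{f,k}=\ca_1^f\,\widehat{\HH_f(n)},\qquad W_{f,k}=S_kP_{f,k}.
\]
Then \eqref{eq:slide} gives
\begin{equation}\label{eq:xf}
  x_f=P_{f,k}^*S_kP_{f,k}=P_{f,k}^*W_{f,k}.
\end{equation}
We agree that $S_0=P_{0,0}=1$ and $D_0=0$. A term is zero if it has a
negative index, or contains a cup or cap for which there are too few
vertices.

Our first lemma is the Leibniz rule.

\begin{lemma}\label{lem:leibniz}
  For $m\geq2$ we have
  \[
    D_m\cu_1=\mu\,\cu_1+q^2\,\cu_2D_{m-2},\qquad
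    \ca_1D_m^*=\mu\,\ca_1+q^2D_{m-2}^*\ca_2 .
  \]
\end{lemma}

\begin{proof}
  Write $D_m=1+qT_1+q^2T_1T_2D_{m-2}^{++}$ and use \eqref{eq:slide} and
  \eqref{eq:local}. Then apply~${}^*$.
\end{proof}

The next lemma says that the first bottom vertex lies either on a
horizontal or on a vertical edge.

\begin{lemma}\label{lem:recursion}
  For $n=2f+k\geq1$ we have
  \begin{align}
    P_{f,k}&=P_{f-1,k}\,C_n+q^{2f}P_{f,k-1}^+,\label{eq:P}\\
    W_{f,k}&=W_{f-1,k}\,C_n+q^{2f}D_k^*\,W_{f,k-1}^+.\label{eq:W}
  \end{align}
\end{lemma}

\begin{proof}
  Let $d\in\HH_f(n)$. Either $f\geq1$ and $(1)d=1$, or $k\geq1$ and
  $(2f+1)d=1$. The elements of the first kind are the products
  $d's_2\cdots s_{j+1}$, with $0\leq j\leq n-2$ and with $d'$ in the copy of
  $\HH_{f-1}(n-2)$ on $\{3,\ldots,n\}$; here $j+2=(2)d$. Those of the second
  kind are the products $s_{2f}\cdots s_1d'$, with $d'$ in the copy of
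  $\HH_f(n-1)$ on $\{2,\ldots,n\}$. Lengths add, because $s_2\cdots s_{j+1}$
  and $s_{2f}\cdots s_1$ are minimal coset representatives. So
  \[
    \widehat{\HH_f(n)}=\widehat{\HH_{f-1}(n-2)}{}^{++}D_{n-1}^+
    +q^{2f}\,T_{2f}\cdots T_1\,\widehat{\HH_f(n-1)}{}^{+}.
  \]
  Multiply on the left by $\ca_1^f$. The first term becomes $P_{f-1,k}C_n$
  by \eqref{eq:slide}. In the second we have
  $\ca_1^fT_{2f}\cdots T_1=\ca_2^f$, by \eqref{eq:slide} and $f$
  applications of $\ca_1T_2T_1=\ca_2$. This proves \eqref{eq:P}, and
  \eqref{eq:W} follows by \eqref{eq:S}.
\end{proof}

\begin{lemma}\label{lem:position}
  The element $S_m\cu_i$ does not depend on $i$, and
  $\ca_{i_1}\cdots\ca_{i_l}S_m$ does not depend on $i_1,\ldots,i_l$.
\end{lemma}

\begin{proof}
  We have $S_3=(1+qT_j+q^2T_iT_j)(1+qT_i)$ for $\{i,j\}=\{1,2\}$, so
  \eqref{eq:local} gives
  \[
    S_3\cu_1=\mu(\cu_1+qT_2\cu_1+q^2\cu_2),\qquad
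    S_3\cu_2=\mu(\cu_2+qT_1\cu_2+q^2\cu_1).
  \]
  These agree, since $qz=q^2-1$ and
  \[
    T_2\cu_1-T_1\cu_2=(T_2-T_2^{-1})\cu_1=z(\cu_1-\cu_2).
  \]
  The copy of $S_3$ on the strands $i,i+1,i+2$ is a right factor of $S_m$.
  Hence $S_m\cu_i=S_m\cu_{i+1}$. Now ${}^*$, \eqref{eq:S} and
  \eqref{eq:slide} give $\ca_{i_l}S_m=\ca_1S_m=S_{m-2}C_mD_m$, and the second
  claim follows by induction on $l$.
\end{proof}

We now come to the two inductions. The first attaches caps to the top of
$S_n$.

\begin{prop}\label{prop:top}
  For $n=2f+k$ we have $\ca_1^fS_n=\mu^f[f]!\,W_{f,k}$.
\end{prop}

\begin{proof}
  This is clear for $f=0$. Let $f\geq1$. Applying Lemma~\ref{lem:leibniz}
  $f$ times gives
  \[
    \ca_1^fD_n^*=\mu\sum_{l=0}^{f-1}q^{2l}\,\ca_1^{f-l}\ca_2^l
    +q^{2f}D_k^*\,\ca_2^f .
  \]
  We multiply on the right by $S_{n-1}^+$. For $l<f$,
  Lemma~\ref{lem:position} gives $\ca_2^lS_{n-1}^+=\ca_3^lS_{n-1}^+$. Also
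  $\ca_1\ca_3=\ca_1\ca_1$ by \eqref{eq:slide}. Therefore
  \[
    \ca_1^{f-l}\ca_2^lS_{n-1}^+=\ca_1^fS_{n-1}^+
    =\ca_1^fS_{n-2}^{++}D_{n-1}^+=\ca_1^{f-1}S_{n-2}\,C_n
  \]
  for every $l<f$. With \eqref{eq:S} we obtain
  \[
    \ca_1^fS_n=\mu[f]\,(\ca_1^{f-1}S_{n-2})\,C_n
    +q^{2f}D_k^*\,(\ca_1^fS_{n-1})^+ .
  \]
  By induction on $n$, this is $\mu^f[f]!$ times the right hand side of
  \eqref{eq:W}.
\end{proof}

The second attaches a cup to the bottom of $W_{f,k}$. Put
\[
  \alpha_m=\frac{\mu\,(rq^{2m-2}-q^{-1})}{z},\qquad\text{so that}\qquad
  \alpha_1=\delta,\quad \alpha_m=\mu+q^2\alpha_{m-1}.
\]

\begin{prop}\label{prop:bottom}
  For $n=2f+k$ and $1\leq i<n$ we have
  \[
    W_{f,k}\,\cu_i=\alpha_{f+k}\,W_{f-1,k}+q^{2f}S_k\cu_1P_{f,k-2}.
  \]
\end{prop}

\begin{proof}
  By Proposition~\ref{prop:top} and Lemma~\ref{lem:position}, the left hand
  side does not depend on $i$. For $f=0$ the claim reads
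  $S_k\cu_1=S_k\cu_1$, and for $(f,k)=(1,0)$ it reads $\ca_1\cu_1=\delta$.
  In the remaining cases $f\geq1$ and $n\geq3$. We take $i=2$ and use
  induction on $n$. By Lemma~\ref{lem:leibniz},
  \[
    C_n\cu_2=\ca_1(D_{n-1}\cu_1)^+
    =\mu\,\ca_1\cu_2+q^2\,\ca_1\cu_3D_{n-3}^+=\mu+q^2\,\cu_1C_{n-2}.
  \]
  So \eqref{eq:W} yields
  \[
    W_{f,k}\cu_2=\mu W_{f-1,k}+q^2(W_{f-1,k}\cu_1)\,C_{n-2}
    +q^{2f}D_k^*\,(W_{f,k-1}\cu_1)^+ .
  \]
  Insert the induction hypothesis in both brackets. (If $n=3$, the first
  bracket and the formula for it are both zero; if $k=0$, the same holds
  for the second.) Since $D_k^*(S_{k-1}\cu_1)^+=S_k\cu_2=S_k\cu_1$ for
  $k\geq3$, we get
  \begin{align*}
    W_{f,k}\cu_2=\mu W_{f-1,k}
    &+q^2\alpha_{f+k-1}
      \bigl(W_{f-2,k}\,C_{n-2}+q^{2f-2}D_k^*\,W_{f-1,k-1}^+\bigr)\\
    &+q^{2f}S_k\cu_1
      \bigl(P_{f-1,k-2}\,C_{n-2}+q^{2f}P_{f,k-3}^+\bigr).
  \end{align*}
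  By Lemma~\ref{lem:recursion} the two brackets are $W_{f-1,k}$ and
  $P_{f,k-2}$. Finally, $\mu+q^2\alpha_{f+k-1}=\alpha_{f+k}$.
\end{proof}

\begin{thm}\label{thm:main}
  Define $c_0=1$ and
  \[
    \frac{c_f}{c_{f-1}}=-\frac{q^{4f-3}-q^{2f-3}}{rq^{2n-2f-2}-q^{-1}}
    \qquad(1\leq f\leq\lfloor n/2\rfloor).
  \]
  Then $x=\sum_fc_fx_f$ is a symmetrizer of $B_n$. It is central, it
  satisfies $x^2=[n]!\,x$, and every symmetrizer is a scalar multiple of it.
\end{thm}

\begin{proof}
  Write $k=n-2f$. Put $Z_f=W_{f,k}^*P_{f-1,k}$ for
  $1\leq f\leq\lfloor n/2\rfloor$, and $Z_f=0$ otherwise.
  Proposition~\ref{prop:top} implies $\ca_1W_{f,k}=\mu[f+1]W_{f+1,k-2}$.
  Hence \eqref{eq:xf} and Proposition~\ref{prop:bottom} give
  \begin{align*}
    x_f\cu_i&=\alpha_{n-f}\,W_{f,k}^*P_{f-1,k}
      +q^{2f}(\ca_1W_{f,k})^*P_{f,k-2}\\
    &=\alpha_{n-f}\,Z_f+q^{2f}\mu[f+1]\,Z_{f+1}.
  \end{align*}
  Summing over $f$, we find
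  \[
    x\,\cu_i=\sum_{f\geq1}
    \bigl(\alpha_{n-f}\,c_f+q^{2f-2}\mu[f]\,c_{f-1}\bigr)Z_f .
  \]
  Since $z\,q^{2f-2}[f]=q^{4f-3}-q^{2f-3}$, every bracket vanishes by the
  definition of the $c_f$. Thus $xE_i=0$ for all $i$.

  By \eqref{eq:xf} and Proposition~\ref{prop:top}, $x$ lies in $B_nS_n$. So
  for each $i$ we can write $x=b(1+qT_i)$ with $b\in B_n$. Then
  $\mu\,bE_i=xE_i=0$, and therefore
  \[
    x(T_i-q)=qb\,(T_i^2-zT_i-1)=-qzr^{-1}\,bE_i=0 .
  \]
  As $\rho(x)=\rho(S_n)=[n]!\neq0$, the element $x$ is a symmetrizer.

  By \eqref{eq:xf} we have $x^*=x$, so $ax=xa=\rho(a)x$ for all $a\in B_n$.
  In particular $x$ is central and $x^2=[n]!\,x$. If $x'$ is any
  symmetrizer, then $[n]!\,x'=x'x=\rho(x')x$.
\end{proof}

The $\mathbb{Q}$-algebra automorphism of $B_n$ that fixes $r$, $T_i$ and
$E_i$ and sends $q$ to $-q^{-1}$ exchanges symmetrizers and
antisymmetrizers. Multiplying out the ratios, we therefore obtain both
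elements explicitly.

\begin{cor}\label{cor:explicit}
  Let $L=\ell(u)+\ell(\sigma)+\ell(d)$. The coefficients of
  $T_uT_\sigma\widehat{E_f}T_d$ in the symmetrizer and in the
  antisymmetrizer, both scaled so that $1$ has coefficient $1$, are
  \[
    q^{L+f(f-1)}\prod_{j=1}^f\frac{q^{2j}-1}{1-rq^{2n-2j-1}}
    \qquad\text{and}\qquad
    (-q)^{-L-f(f-1)}\prod_{j=1}^f\frac{q^{-2j}-1}{1+rq^{2j+1-2n}} .
  \]
\end{cor}

We also recover the statement conjectured in \cite[p.~2921]{huxiao} and
first proved in \cite[Corollary 23]{dhs}. It concerns the element which,
by \cite{huxiao}, generates the annihilator of quantized symplectic tensor
space.

\begin{cor}
  Let $n=l+1$. The coefficients of the antisymmetrizer have no pole at
  $r=-q^{2l+1}$, and there the coefficient of $T_uT_\sigma\widehat{E_f}T_d$
  is $q^{-2f^2}(-q)^{-L}$.
\end{cor}

\begin{proof}
  The $j$th factor of the second product in Corollary~\ref{cor:explicit}
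  becomes $(q^{-2j}-1)/(1-q^{2j})=q^{-2j}$.
\end{proof}

\end{document}
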